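\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ESCAD}{\textsc{ESCAD}\xspace}
\newcommand{\PSI}{\textsc{PSI}\xspace}
\newcommand{\fpt}{\textsf{FPT}\xspace}
\newcommand{\ETH}{\textsf{ETH}\xspace}
\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}

\title{Eulerian Strong Component Arc Deletion is W[1]-Complete and Has the Exponent of Partitioned Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
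\maketitle

\begin{abstract}
Eulerian Strong Component Arc Deletion (\ESCAD) asks whether $k$ arc deletions can make every strong component of a directed multigraph Eulerian. Bla\v{z}ej, Jana, Ramanujan and Strulo proved it \Wone-hard by a reduction from Partitioned Subgraph Isomorphism (\PSI). They also excluded running time $f(k)\cdot n^{o(k/\log k)}$ under the Exponential Time Hypothesis, while brute force takes time $n^{k+\OO(1)}$.

We prove the converse of their reduction: \ESCAD can be solved in deterministic \fpt time with an oracle for \PSI on patterns with at most $k$ edges. Hence, without any complexity assumption, the two problems have the same optimal exponent up to constant factors in the exponent and the parameter. In particular, \ESCAD has an $f(k)\cdot n^{o(k)}$-time algorithm if and only if \PSI has one. The proof also shows that \ESCAD is \Wone-complete, that it can be solved in time $f(k)\cdot n^{13k/75+o(k)}$, and that it is \fpt parameterized by the directed feedback arc set number. The last result answers a question of Bla\v{z}ej et al.
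\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of Eulerian Strong Component Arc Deletion (\ESCAD) consists of a digraph and an integer $k$. The task is to remove at most $k$ arcs so that each strong component of what remains is Eulerian. Cechl\'arov\'a and Schlotter~\cite{CS10} encountered the problem in the study of housing markets and asked whether it is fixed-parameter tractable (\fpt).

Bla\v{z}ej, Jana, Ramanujan and Strulo~\cite{BJRS} showed that it is \Wone-hard. They reduce Partitioned Subgraph Isomorphism (\PSI) with a pattern of $h$ edges to \ESCAD with $k=4h$. By a theorem of Marx~\cite{Marx10}, the Exponential Time Hypothesis (\ETH) then excludes time $f(k)\cdot n^{o(k/\log k)}$.

This leaves open how hard the problem really is. Checking a solution involves reachability and counting at every vertex, so the evident upper bound is $\mathsf{W[P]}$, and one might expect a better reduction to raise the exponent to $\Omega(k)$. Moreover, refutations of \ETH have recently been announced (see the account in~\cite{KKN26}), which makes an answer independent of that hypothesis desirable.

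\smallskip
\noindent
\textbf{Our contributions.}
Our main result says that \PSI accounts for all of the hardness of \ESCAD.

\begin{theorem}\label{thm:main}
For a computable function $f$, \ESCAD can be solved deterministically in time $f(k)\cdot n^{\OO(1)}$ with an oracle for \PSI. In every query, the pattern has at most $k$ edges and the host graph has at most $f(k)\cdot n$ vertices.
\end{theorem}

This turns the lower bound of~\cite{BJRS} into an unconditional equivalence. Below, $h$ is the number of pattern edges and $N$ is the number of host vertices of a \PSI instance.

\begin{theorem}\label{thm:exponent}
Let $g\ge 1$ be a computable nondecreasing function.
\begin{enumerate}
\item If \PSI is solvable in time $f(h)\cdot N^{g(h)}$, then \ESCAD is solvable in time $f'(k)\cdot n^{g(k)+\OO(1)}$.
\item If \ESCAD is solvable in time $f(k)\cdot n^{g(k)}$, then \PSI is solvable in time $f'(h)\cdot N^{\OO(g(4h))}$.
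\end{enumerate}
In particular, \ESCAD is solvable in time $f(k)\cdot n^{o(k)}$ if and only if \PSI is solvable in time $f(h)\cdot N^{o(h)}$. Unconditionally, \ESCAD is solvable in time $f(k)\cdot n^{13k/75+o(k)}$.
\end{theorem}

The second item is the reduction of~\cite{BJRS}, and the first is new. We do not determine the common exponent as an explicit function of $k$. The theorem shows that doing so is the same problem as determining the exponent of \PSI, which goes back to~\cite{Marx10}. We do determine the parameterized complexity class.

\begin{theorem}\label{thm:complete}
\ESCAD parameterized by $k$ is \Wone-complete under deterministic many-one parameterized reductions.
\end{theorem}

Finally, Bla\v{z}ej et al.\ asked whether \ESCAD becomes tractable under the larger parameter given by the size of a minimum directed feedback arc set. With this parameter our algorithm never needs its oracle.

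\begin{theorem}\label{thm:fas}
\ESCAD is \fpt parameterized by the directed feedback arc set number.
\end{theorem}

\medskip
\noindent
\textbf{Related Work.}
\ESCAD is \fpt on tournaments~\cite{CGJY12}, and when parameterized by treewidth plus solution size~\cite{BJRS}. Its vertex-deletion version is \Wone-hard~\cite{GMM22}, whereas deleting arcs to make the whole digraph Eulerian is \fpt~\cite{CMPPS14}. The recent results in~\cite{BJORS26,GSS26} concern cut problems whose input is already Eulerian.

Our proof builds on several known ideas. Hatzel et al.~\cite{Hatzel23} were the first to combine flow-augmentation~\cite{KKPW} with twin-width, and we use their encoding of minimum cuts by constraints. The compression step in Section~\ref{sec:blobs} follows the approximation algorithm for Symmetric Directed Multicut~\cite{ERW22} and the branching for Digraph Pair Cut~\cite{KW20}. Section~\ref{sec:inside} uses an edge version of unbreakable decompositions~\cite{ALLLS,CKLPPSW} and a coloring step in the style of randomized contractions~\cite{CCHPP16}.

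\section{Preliminaries}\label{sec:prelims}

Digraphs may have parallel arcs but no loops, and $n=|V(G)|+|E(G)|$. For a vertex set $U$ of a digraph $D$, let $\delta^+_D(U)$ and $\delta^-_D(U)$ be the sets of arcs leaving and entering $U$. These are the \emph{boundary arcs} of $U$. Their numbers are $d^+_D(U)$ and $d^-_D(U)$, and $d_D=d^+_D+d^-_D$. The function $d_D^+$ is submodular. The word \emph{connected} refers to the underlying undirected graph. A set $U$ \emph{splits} $X$ if $X$ meets both $U$ and its complement.

A vertex is \emph{balanced} if its in-degree equals its out-degree, and a digraph is balanced if all its vertices are. An arc is \emph{active} if it lies on a cycle. A \emph{solution} for $G$ is an arc set $S$ such that the active arcs of $G-S$ form a balanced digraph. Since every arc of a balanced digraph lies on a cycle, we have the following.

\begin{observation}\label{obs:cert}
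If $G-S$ has a balanced subgraph that contains every cycle of $G-S$, then $S$ is a solution.
\end{observation}

In \PSI we are given a pattern graph without isolated vertices and a host graph whose vertices are colored by the pattern vertices. We must pick one host vertex of each color so that adjacent colors receive adjacent vertices. This is the same as a binary constraint satisfaction problem (CSP) with one variable per color and one constraint per pattern edge.

A quantity is \emph{bounded} if it is at most a computable function of the parameter. To \emph{guess} is to try all of at most $f(k)(\log n)^{f(k)}$ options. A bounded number of guesses multiplies the running time by an \fpt factor. By color coding~\cite{NSS95}, we can guess a coloring of a set with boundedly many colors that is correct on a bounded number of unknown elements.

\begin{proposition}[\cite{CLLOR08}; see {\cite[Chapter 8]{book}}]\label{prop:skew}
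Given a digraph, disjoint vertex sets $T_1,\dots,T_r$ and an integer $k$, one can find in \fpt time at most $k$ arcs meeting all paths from $T_j$ to $T_i$ with $i<j$, if such arcs exist. A minimum feedback arc set can be found in \fpt time parameterized by its size.
\end{proposition}

\begin{proposition}[important cuts; see {\cite[Chapter 8]{book}}]\label{prop:important}
Given a graph, a vertex $a$, a vertex set $W$ and an integer $b$, consider the connected sets that contain $a$, avoid $W$ and have at most $b$ boundary edges. The inclusion-wise maximal ones can be listed in time $2^{\OO(b)}n^{\OO(1)}$.
\end{proposition}

The \emph{side} of an inclusion-wise minimal $s$-$t$ cut $C\subseteq E(D)$ is the set $Y$ of vertices reachable from $s$ in $D-C$. It satisfies $\delta^+_D(Y)=C$. In $D+A$, the pairs in $A$ are added as arcs of infinite capacity.

\begin{proposition}[flow-augmentation~\cite{KKPW}]\label{prop:aug}
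Given $D,s,t$ and $b$, one can compute in \fpt time a family of $2^{\OO(b^4\log b)}(\log n)^{\OO(b^3)}$ sets $A\subseteq V(D)^2$ with the following property. For every minimal $s$-$t$ cut $C$ with $|C|\le b$, the family contains a set $A$ such that no arc of $A$ leaves the side of $C$, and $C$ is a minimum $s$-$t$ cut of $D+A$.
\end{proposition}

The \emph{grid rank} of a $0$-$1$ matrix is the largest $b$ for which the rows and the columns can each be divided into $b$ intervals so that every cell has at least $b$ distinct rows or at least $b$ distinct columns.

\begin{proposition}[\cite{TW4,TW1}]\label{prop:tww}
First-order model checking on vertex-ordered graphs with unary predicates is \fpt parameterized by the length of the sentence and the grid rank of the adjacency matrix.
\end{proposition}

\section{Our Reduction from \ESCAD to \PSI}

This section proves Theorem~\ref{thm:main}. Let $(G,k)$ be an instance with $k\ge1$. We subdivide every arc once, which does not change the answer. Thus no two arcs join the same pair of vertices, and every arc has an end of degree at most two.

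\begin{remark}[Overview of the reduction]
We first find a small arc set $Z$ such that, in each strong component of $G-Z$, a cut that is small in one direction is small in both (Section~\ref{sec:blobs}). We call these components blobs. The arcs between blobs that remain active after deleting a solution form boundedly many paths, and we certify these paths by a bounded sequence of nested cuts. Flow-augmentation turns each arc of each cut into a variable with an ordered domain (Section~\ref{sec:tracks}). Because the cuts are nested, the constraints between these variables have bounded grid rank (Section~\ref{sec:tame}). The oracle is needed only inside a blob, where small pieces must be matched at vertices of high degree, and this takes at most $k$ equalities (Section~\ref{sec:inside}). Section~\ref{sec:reduction} puts the parts together.
\end{remark}

\subsection{Reducing to Nearly Balanced Strong Components}\label{sec:blobs}

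\begin{lemma}\label{lem:Z}
In \fpt time, we can either reject $(G,k)$ correctly or find a set $Z$ of at most $3k$ arcs such that $d_B(U)\le c\cdot d^+_B(U)$ for every strong component $B$ of $G-Z$ and every $U\subseteq V(B)$. Here $c=\OO(k^2)$.
\end{lemma}

\begin{proof}
Remove cycles from $G$ greedily, and let $F$ be the acyclic set of arcs that remains. Two arcs of $F$ are \emph{comparable} if some path in $F$ contains both. A vertex set is \emph{narrow} if it does not contain all ends of $2k+1$ pairwise incomparable arcs of $F$. By Dilworth's theorem, in polynomial time we can confirm that a set is narrow or find a non-narrow subset of size at most $4k+2$. An arc set is \emph{narrowing} for a subgraph of $G$ if its deletion leaves only narrow strong components.

\begin{claim}
Every solution $S$ with $|S|\le k$ is narrowing for $G$, and hence for every subgraph of $G$.
\end{claim}
\begin{proof}
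Let $K$ be a strong component of $G-S$. A removed cycle that avoids $S$ either lies in $K$ or shares no arc with it. The other removed cycles break into at most $k$ paths of $G-S$, each meeting $K$ in at most one subpath. As $K$ is balanced and $F$ is acyclic, $F\cap E(K)$ decomposes into at most $k$ paths. Any other arc of $F$ with both ends in $K$ belongs to $S$.
\end{proof}

\begin{claim}
Suppose that a subgraph $G'$ has a narrowing set $S$ with $|S|\le k$. Given a narrowing set $Z_0$ of size at most $3k+1$, we can find one of size at most $3k$ in \fpt time.
\end{claim}
\begin{proof}
Let $T$ be the set of tails of $Z_0$. Guess the partition of $T$ by the strong components of $G'-S$, in topological order. Proposition~\ref{prop:skew} gives a set $Z_1$ of at most $k$ arcs. For each strong component $D$ of $G'-Z_1$ that meets $T$, the set $T_D=T\cap V(D)$ lies in one strong component of $G'-S$. Guess $k_D=|S\cap E(D)|$.

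We grow two sets $W,W'\subseteq V(D)$, initially empty. In the correct branch, $D-S$ has no path from $T_D$ to $W$ and none from $W'$ to $T_D$. Let $X$ be the smallest source set of a minimum $T_D$-$W$ cut in $D$, and let $X'$ be the smallest sink set of a minimum $W'$-$T_D$ cut. Abandon the branch unless both cuts have size at most $k_D$. If $X\cap X'$ is narrow, return $Z_D=\delta^+_D(X)\cup\delta^-_D(X')$. Otherwise take a non-narrow subset of size at most $4k+2$. One of its vertices lies outside the strong component of $T_D$ in $G'-S$, so we can guess it and add it to $W$ or to $W'$. By the minimality of $X$ and $X'$, the corresponding cut size increases. Hence the branching has depth at most $2k_D+1$.

The union of $Z_1$ and the sets $Z_D$ has size at most $3k$. After its deletion, a strong component that meets $T$ lies in one of the narrow sets $X\cap X'$. Every other strong component lies in a strong component of $G'-Z_0$.
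\end{proof}

Inserting the arcs of $G$ one at a time and compressing, we either reject or obtain a narrowing set $Z$ for $G$ with $|Z|\le 3k$. Let $B$ be a strong component of $G-Z$. The arcs of $F$ in $B$ lie on $2k$ paths of $F$. Break these paths and the removed cycles at the arcs of $Z$. This shows that $B$ is the union of a balanced digraph and at most $c_0=2k(3k+1)+3k$ paths. For $\emptyset\ne U\subsetneq V(B)$ we get $d^-_B(U)\le d^+_B(U)+c_0(d^+_B(U)+1)$. Since $d^+_B(U)\geq1$, we can take $c=2c_0+2$.
\end{proof}

Fix $Z$, and put $\kappa=k+|Z|$ and $\ell=c\kappa$. The strong components of $G-Z$ are the \emph{blobs}, and the arcs of $G-Z$ between different blobs are the \emph{links}. Let $G_0$ be $G-Z$ with two new isolated vertices $s$ and $t$, which belong to no blob. A vertex set $X$ is \emph{thin} if $d^+_{G_0}(X)\le\kappa$.

\begin{observation}\label{obs:thin}
A thin set $X$ splits at most $\kappa$ blobs, and $\sum_B d_B(X\cap V(B))\le\ell$, where the sum is over all blobs.
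\end{observation}

\subsection{Flow-Augmentation for Two Nested Cuts}\label{sec:tracks}

\begin{definition}
Two minimal $s$-$t$ cuts $C,C'$ of a digraph $D$ are \emph{linked} if they have the same size $\lambda$, their sides satisfy $Y\subseteq Y'$, and $D$ has $\lambda$ arc-disjoint paths from $Y$ to $V(D)\setminus Y'$.

A \emph{track system} is a collection of $s$-$t$ paths on $V(D)$, called \emph{tracks}. They may use arcs of $D$, each at most once in total, and arbitrary additional \emph{fake} arcs. A system of $\lambda$ tracks \emph{fits} $(C,C')$ if every track leaves $Y$ exactly once, by an arc of $C$, leaves $Y'$ exactly once, by an arc of $C'$, and has no fake arc between these two arcs.
\end{definition}

\begin{lemma}\label{lem:tracks}
In \fpt time we can compute $f(\kappa)(\log n)^{f(\kappa)}$ track systems such that every linked pair of cuts of size at most $\kappa$ is fitted by one of them.
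\end{lemma}

\begin{proof}
The empty system handles $\lambda=0$. Take two sets $A,A'$ from Proposition~\ref{prop:aug} such that $D+A$ and $D+A'$ have the same minimum cut value $\lambda\le\kappa$. Let $\mathcal L$ and $\mathcal L'$ be the families of all source sets of minimum cuts in these two networks. Both are closed under union and intersection. Write $[X,X']=\{U: X\subseteq U\subseteq X'\}$ and $d^+=d_D^+$, and define
\[
\mathcal M=\{(X,X')\in\mathcal L\times\mathcal L' : X\subseteq X' \text{ and } d^+(U)\ge\lambda \text{ for all } U\in[X,X']\}.
\]
For the right choice of $A$ and $A'$, the sides $(Y,Y')$ of a given linked pair belong to $\mathcal M$.

The family $\mathcal M$ is closed under coordinatewise intersection and union. Indeed, take two members $(X_1,X_1')$ and $(X_2,X'_2)$, and let $U\in[X_1\cap X_2,X'_1\cap X'_2]$. Then $U\cup X_1\in[X_1,X'_1]$, so submodularity gives $d^+(U)\ge d^+(U\cap X_1)$. Repeating the step with $X_2$ gives $d^+(U)\ge d^+(X_1\cap X_2)=\lambda$. Dually, for $U\in[X_1\cup X_2,X'_1\cup X'_2]$ we get $d^+(U)\ge d^+(U\cup X'_1)\ge d^+(X'_1\cup X'_2)=\lambda$.

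The least member of $\mathcal M$ above a given pair $(X,X')$ can be found in polynomial time. Enlarge $X$ to the least member of $\mathcal L$ containing it, and then $X'$ to the least member of $\mathcal L'$ containing $X\cup X'$. If either does not exist, no member of $\mathcal M$ lies above the pair. Let $U$ be the smallest minimizer of $d^+$ on $[X,X']$. If $d^+(U)\ge\lambda$, stop. Otherwise $U\supsetneq X$, and we replace $X$ by $U$ and repeat. This is safe: if $(X_1,X'_1)\in\mathcal M$ lies above $(X,X')$, then $d^+(U\cap X_1)\le d^+(U)$ as before, and so $U\subseteq X_1$.

We can therefore compute the set $A^*$ of all pairs $(u,v)$ such that every coordinate of a member of $\mathcal M$ that contains $u$ also contains $v$. Let $U$ contain $s$, avoid $t$, and have no outgoing arc in $A^*$. Then $U$ is a union of intersections of such coordinates. By the closure of $\mathcal M$, it lies in $[X,X']$ for some $(X,X')\in\mathcal M$, and so $d^+(U)\ge\lambda$. Thus $D+A^*$ has a flow of value $\lambda$. Using minimum-cost flow, we output $\lambda$ flow paths that use arcs of $A^*$ as few times as possible.

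If $(Y,Y')\in\mathcal M$, then both sets define minimum cuts of $D+A^*$. So each path leaves each of them exactly once, by an arc of $D$. The portions between $C$ and $C'$ can be replaced by $\lambda$ arc-disjoint paths of $D$ with interiors in $Y'\setminus Y$. By minimality, these portions contain no fake arc.
\end{proof}

\subsection{Constraints of Bounded Grid Rank}\label{sec:tame}

A relation between two ordered sets is \emph{tame} if, for all intervals $I_1<I_2$ of the first set and $J_1<J_2$ of the second, one of the four submatrices $I_a\times J_b$ has boundedly many distinct rows. Such a submatrix also has boundedly many distinct columns.

A \emph{staircase} is a constraint on $(x,y)$ that is a conjunction of conditions $\neg(x\ge\alpha\wedge y\le\beta)$. Staircases are tame: if some pair in $I_1\times J_2$ is forbidden, then all of $I_2\times J_1$ is.

\begin{lemma}\label{lem:csp}
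A CSP with boundedly many variables, arbitrary unary constraints and boundedly many tame binary constraints can be solved in \fpt time.
\end{lemma}
\begin{proof}
Equality between two copies of an ordered domain is tame. So, by copying variables, we may assume that any two variables share at most one constraint. Form a graph on the disjoint union of the domains, ordered domain by domain, whose edges are the pairs allowed by the constraints. Satisfiability is expressed by an existential sentence with unary predicates. In a division of the adjacency matrix into sufficiently many intervals, two row intervals lie within one domain, and so do two column intervals. Hence the grid rank is bounded, and Proposition~\ref{prop:tww} applies.
\end{proof}

All our variables will be \emph{track variables}. Such a variable belongs to a track on $V(G_0)$. Its values are the non-fake arcs $e$ of the track for which some thin set contains all vertices of the track before $e$ and none after $e$. They are ordered along the track. A variable may specify one end of its value, always the head or always the tail, as its \emph{base}. The base determines the value.

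\begin{definition}
Suppose that each value of two variables is given a vertex set, its \emph{support}. By default, the support consists of the two ends of the arc. A relation $\rho$ between the variables is \emph{local} if, for every thin set $X$, the submatrix formed by the rows supported inside $X$ and the columns supported outside $X$ has boundedly many distinct rows. A pair $(\alpha,\beta)$ is \emph{separated} if some thin set contains the supports of all values smaller than $\alpha$ and avoids the supports of all values larger than $\beta$.
\end{definition}

Whether a pair is separated can be tested by a minimum cut computation.

\begin{lemma}\label{lem:local}
The separated pairs of a local relation form a tame relation.
\end{lemma}
\begin{proof}
If $I_2\times J_1$ has no separated pair, then this submatrix is zero. Otherwise a single thin set witnesses that every pair of $I_1\times J_2$ is separated. This set contains the supports of $I_1$ and avoids those of $J_2$, so locality applies.
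\end{proof}

A \emph{route} is a path in the acyclic digraph whose vertices are the blobs and whose arcs are the links.

\begin{lemma}\label{lem:examples}
The following relations on $(\alpha,\beta)$, and their negations, are local.
\begin{enumerate}
\item[(a)] $\alpha=\beta$.
\item[(b)] $G_0$ has a path from the head of $\alpha$ to the tail of $\beta$.
\item[(c)] Some member of $\mathcal F$ meets both supports. Here $\mathcal F$ is a fixed family of disjoint connected subsets of blobs, and the supports are arbitrary.
\item[(d)] The bases lie in two blobs of a fixed route, in a prescribed order, and the blobs strictly between them have total weight at most $b$. Here the weights are nonnegative integers and $b\in\{0,\dots,k,\infty\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be thin. In (a) the submatrix is zero. In (b) a row is determined by which tails of $\delta^+_{G_0}(X)$ are reachable from the head of $\alpha$. In (c) only the members split by $X$ matter, and there are at most $\ell$ of these by Observation~\ref{obs:thin}. In (d) the route divides into $\OO(\kappa)$ segments, each of which is a single split blob, lies inside $X$, or lies outside $X$. A row is determined by its segment and by the weights, capped at $k+1$, from its blob to the two ends of that segment.
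\end{proof}

\subsection{Solving the Problem Inside a Blob}\label{sec:inside}

In this subsection $B$ is a blob, $d=d_B$, and boundary arcs are taken in $B$.

\begin{lemma}\label{lem:hierarchy}
In \fpt time we can compute a rooted tree of depth $\OO(\log n)$ whose nodes are connected subsets of $V(B)$, called \emph{clusters}. The root is $V(B)$ and the leaves are the singletons. For a bounded $q$, every non-singleton cluster $X$ satisfies the following.
\begin{enumerate}
\item The children of $X$ partition $X$, and $d(X)\le4\ell$.
\item If $d(U)\le\ell$, then at most $q$ children of $X$ meet $U$, or at most $q$ meet $V(B)\setminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $X$ \emph{well-linked} if it has no bipartition $(X_1,X_2)$ with $d(X_1),d(X_2)<d(X)$. Equivalently, whenever $e$ arcs join the two parts of a bipartition, one part is incident with at most $e$ boundary arcs of $X$. Such a set is connected, and $\min\{d(U\cup X),d(U\setminus X)\}\le d(U)$ for every $U$. Repeated splitting partitions any set $A$ into at most $2^{d(A)}$ well-linked sets, each with at most $d(A)$ boundary arcs. A split can be found by trying all bipartitions of the boundary arcs and computing minimum cuts.

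We first build a tree of well-linked sets with root $V(B)$, ignoring the depth. To find the children of $X$, start with its partition into singletons. Suppose that some connected $A\subsetneq X$ with $d(A)\le2\ell$ is a union of more than $4^\ell$ parts. Then replace these parts by at most $4^\ell$ well-linked sets as above, and repeat. To find $A$, contract the parts and apply Proposition~\ref{prop:important} for each choice of one part inside $A$ and one part outside it. All non-singleton nodes of the resulting tree have at most $2\ell$ boundary arcs.

Let $d(U)\le\ell$. At most $\ell$ children of $X$ are split by $U$, and we can move each of them to one side without increasing $d(U)$. If $U$ still splits $X$, then one of the two pieces of $X$ has at most $2\ell$ boundary arcs, because $X$ is well-linked. This piece has at most $2\ell$ connected components, each consisting of at most $4^\ell$ children. So the second property holds with $q_0=\ell+2\ell\cdot4^\ell$.

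Next we reduce the depth. A \emph{region} is a set $X\setminus X'$, where $X$ is a node and the \emph{hole} $X'$ is either empty or a non-singleton proper descendant of $X$. To divide a region with at least two vertices, let $X''$ be the lowest descendant of $X$ with $X''\supseteq X'$ and $|X''\setminus X'|>|X\setminus X'|/2$. The subregions are the nonempty sets among $X\setminus X''$ and the sets $W\setminus X'$ for the children $W$ of $X''$. A subregion has more than half the size of its parent only if the parent has a hole and the subregion does not. Starting from $V(B)$, we get a tree of depth $\OO(\log n)$.

The clusters are the connected components of the regions, with the inherited tree structure, stopping at singletons. A non-singleton region has at most $4\ell$ boundary arcs, and hence at most $4\ell$ components. So all but $8\ell$ children of a cluster are children of a single node $X''$ of the first tree. We can take $q=q_0+8\ell$.
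\end{proof}

Let $\VV$ be a bounded set of track variables. Each of them is an \emph{entry}, an \emph{exit} or a \emph{deletion}. Entries and exits take links as values, and each has a number called its \emph{class}. The base of an entry is its head, and the base of any other variable is its tail.

\begin{definition}\label{def:labeling}
Suppose that the variables of $\VV$ have values with bases in $B$. A \emph{labeling} of $B$ marks each arc of $B$ as \emph{kept}, \emph{idle} or \emph{deleted}, and gives each vertex a real \emph{level}, such that the following hold.
\begin{enumerate}
\item[(L1)] A kept arc joins two vertices on the same level. An idle arc leads to a strictly higher level.
\item[(L2)] Each vertex is balanced with respect to the kept arcs and the entries and exits based at it. A deletion based at it differs from all exits, and is marked deleted if it is an arc of $B$.
\item[(L3)] The bases of two entries or exits are on the same level if and only if their classes agree.
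\end{enumerate}
The \emph{cost} is the number of deleted arcs plus the number of distinct links that are values of deletions.
\end{definition}

For $\VV=\emptyset$, the minimum cost is the size of a smallest solution for $B$.

A \emph{partial labeling} of a cluster $X$ marks the arcs of $B$ with an end in $X$, gives levels to $X$, and gives values based in $X$ to some of the variables. It satisfies (L1) inside $X$ and (L2) on $X$. Its cost counts the deleted arcs with both ends in $X$ and the distinct links taken by its deletions. If $|X|\ge2$, its \emph{state} records
\begin{itemize}
\item its set of variables and its cost, which is at most $k$;
\item the marks of the boundary arcs of $X$, in a fixed numbering of these arcs;
\item the weak order, by level, of the bases and of the ends of boundary arcs in $X$.
\end{itemize}
The state of a singleton is just its set of variables. There are boundedly many states.

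A \emph{transition} at a non-singleton cluster $X$ consists of a state for $X$ and states for boundedly many \emph{listed} children, whose sets of variables partition that of $X$. It is \emph{relevant} if it is induced by a labeling of $B$ of cost at most $k$. It is \emph{valid} if, whenever the listed non-singleton children have partial labelings with their states, $X$ has a partial labeling with its state in which the variables have the values given by the listed children.

\begin{lemma}\label{lem:transition}
There is an \fpt test that accepts all relevant transitions and only valid ones. It uses a \PSI oracle with the bounds of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We work bottom-up. So we know, for each non-singleton child of $X$, which states without variables are accepted as transitions with no listed children. Call a child \emph{fixed} if it is listed or if it contains one of the following: an end of a boundary arc of $X$, a vertex that is unbalanced in $B$, or the head of a deletion based at a listed singleton.

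\smallskip\noindent\emph{The structure of a relevant transition.}
Take a labeling of $B$ that induces the transition, with levels $\pi$. All arcs leaving a set $\{\pi>\theta\}$ or $\{\pi\ge\theta\}$ are deleted, so such a set has at most $ck\le\ell$ boundary arcs. Let $\theta$ be the least level attained in $X$ for which at most $q$ children meet $\{\pi>\theta\}$. By Lemma~\ref{lem:hierarchy}, at most $q$ children meet $\{\pi<\theta\}$. So all but $2q$ children lie entirely on level $\theta$. Call the others \emph{exceptional}.

Let $J$ consist of the exceptional children, together with the children $W$ with $d(W)\le4\ell$ that are fixed or contain an end of a non-kept arc. At most $k+2\ell$ non-kept arcs have an end on any given level. Also, a vertex that is unbalanced in $B$ is a base or an end of a non-kept arc. Hence $|J|$ and the number of fixed children are bounded. Each member of $J$ has boundedly many boundary arcs, since the kept arcs at an exceptional singleton are boundary arcs of $X$ or lead to other exceptional children. Every arc has an end of degree at most two, so every non-kept arc inside $X$ has an end in a member of $J$. Its other end lies in a member of $J$ or in a singleton child on level $\theta$.

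Two children are adjacent if an arc joins them. The connected components of $J$ are the \emph{patches}. A patch is \emph{free} if it contains no fixed child. Every free patch is incident with a non-kept arc, since otherwise it would lie on level $\theta$ and its children would not be in $J$.

The vertices of a free patch are balanced in $B$ and are not bases. So the non-kept arcs are balanced at each of them. The non-kept arcs incident with the patch therefore decompose into cycles and into trails that start and end outside the patch, on level $\theta$. By (L1), each of these cycles and trails contains a deleted arc. Call a non-kept boundary arc of a free patch a \emph{loose end}. Different patches are incident with different arcs, and so
\begin{equation}\label{eq:sparse}
\text{there are at most $k$ free patches, with at most $2k$ loose ends in total.}
\end{equation}

\smallskip\noindent\emph{The test.}
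A \emph{decoration} of a set of children marks the boundary arcs of its members and gives a state to each non-singleton member. It also weakly orders a symbol $\theta$, the bases in the set, and the ends of the marked arcs in the set. We require the following.
\begin{itemize}
\item Each state is the listed one or, for an unlisted child, an accepted state without variables. It agrees with the marks and the order.
\item The singleton members satisfy (L2).
\item The marked arcs inside $X$ satisfy (L1) when all other children are put on level $\theta$.
\item If a non-kept arc joins the set to another child, then that child is a singleton.
\end{itemize}

Guess a coloring of the children in which the non-free patches have color $1$, each free patch has a color of its own, and all neighbors of patches have color $0$. We consider only monochromatic components that obey the bounds above and have all their neighbors colored $0$. Take those of color $1$ that contain a fixed child, and guess a decoration of their union $J_1$. Check that the fixed children outside $J_1$ are singletons, and put them on level $\theta$. Mark the boundary arcs of $X$ as its state prescribes. Check that the decoration and the levels agree with that state, and check the part of (L2) about deletions at these singletons.

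For a singleton child outside $J_1$, its \emph{demand} is the imbalance it would have in (L2) if all unmarked arcs were kept. Only fixed children and neighbors of $J_1$ can have nonzero demand. Guess the cost of each free patch, including its deleted boundary arcs, and the number and directions of its loose ends. Guess an assignment of some loose ends to singletons that cancels all demands. Guess a pairing of the remaining loose ends, each outgoing one with an incoming one. Check that all costs add up to the cost in the state of $X$.

Now form a CSP with one variable for each free patch. Its values are the decorated components of the right color that contain no fixed child and agree with these guesses. For each pair of loose ends, a constraint says that they attach to the same singleton. By~\eqref{eq:sparse} there are at most $k$ variables and $k$ constraints, and the domains have size $f(k)\cdot n$. We accept if the oracle finds one of these CSPs satisfiable. If there are no free patches, no query is needed.

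By the first part of the proof and induction, a relevant transition is accepted. Conversely, suppose that the test accepts. By the coloring, the chosen components and $J_1$ are pairwise disjoint and nonadjacent. Realize their weak orders by real numbers with a common value of $\theta$. Inside each non-singleton member, take a partial labeling with its state and adjust the levels by an increasing bijection of $\mathbb R$. Put all remaining children on level $\theta$ and keep all remaining arcs. The remaining non-singleton children are not fixed and have only kept arcs, so their vertices are balanced. At the remaining singletons, the loose ends cancel the demands. Hence the transition is valid.
\end{proof}

\begin{lemma}\label{lem:blob}
Let $\VV\ne\emptyset$ and $k'\le k$. In \fpt time with the oracle, we can guess a set of constraints, each of which is unary or says that two bases lie in the same cluster of a given depth. An assignment satisfies the constraints of some guess if and only if all its bases lie in one blob and this blob has a labeling of cost at most $k'$.
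\end{lemma}

\begin{proof}
For a variable $y$ and a cluster $X$, at most $2q+2$ children of $X$ contain the base of a value of $y$. Otherwise, take $2q+3$ values based in distinct children. A thin set separates the first $q+1$ bases from the last $q+1$, because the middle value is in the domain of $y$. This contradicts Observation~\ref{obs:thin} and Lemma~\ref{lem:hierarchy}. So, given $X$, the child containing the base of $y$ can be named by a bounded index.

For all $y,z\in\VV$, possibly equal, guess the depth of the lowest cluster containing both bases. Require the two bases to share a cluster of that depth. These clusters and the root are the \emph{key} clusters. For each non-singleton key cluster, guess a transition that lists the children containing bases, naming them by their indices. The state of the root must satisfy (L3) and have cost at most $k'$.

The unary constraint on $y$ inspects the path of clusters from the root to the base of $y$. At each non-singleton key cluster, the guessed transition must be accepted and the path must continue into the named child. The state of that child must be joined to the state of the next key cluster by a chain of accepted transitions, each listing only the next cluster on the path. If the blob is a singleton, we check Definition~\ref{def:labeling} directly.

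A labeling induces relevant transitions, so it satisfies the constraints of some guess. Conversely, accepted transitions are valid, so they compose to a labeling.
\end{proof}

\subsection{The Reduction}\label{sec:reduction}

Let $S$ denote a hypothetical solution of size at most $k$. We guess $S\cap Z$, delete it from $G$ and from $Z$, and lower $k$ accordingly. The blobs, $\kappa$ and $\ell$ are unchanged.

Next we guess an ordered partition of $Z$ into \emph{classes} $Z_1,\dots,Z_r$ and numbers $p_j\in\{0,|Z_j|\}$. To describe the correct guess, place a midpoint on each arc of $Z$. Group the arcs by the strong components of $G-S$ containing their midpoints, in topological order. A class is then either a single inactive arc, with $p_j=0$, or the set of arcs of $Z$ in a strong component $K_j$ of $G-S$, with $p_j=|Z_j|$.

The network $G_j$ is obtained from $G_0$ by adding a \emph{source arc} from $s$ to the head of each arc in $Z_j\cup\dots\cup Z_r$, and a \emph{sink arc} to $t$ from the tail of each arc in $Z_1\cup\dots\cup Z_j$. These arcs also count as links. A link is \emph{live for class $j$} if it lies on an $s$-$t$ walk in $G_j-S$.

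For the correct guess, there is no such walk if $p_j=0$. If $p_j>0$, the live links are the links in $K_j$ and the source and sink arcs of $Z_j$. Since $K_j$ is balanced and every cycle of $G_0$ lies in a blob,
\begin{equation}\label{eq:flow}
\text{the live links of class $j$ are exactly the links of some $p_j$ arc-disjoint $s$-$t$ paths in $G_j-S$.}
\end{equation}
If a blob $B$ is incident with no live link, then $S\cap E(B)$ is a solution for $B$. So each unbalanced blob contains an arc of $S$ or meets one of the paths in~\eqref{eq:flow}. Using Dilworth's theorem, we cover the unbalanced blobs by at most $\kappa$ routes, or else reject. We assign each unbalanced blob $B$ to one route containing it. Its \emph{weight} on that route is the size of a smallest solution for $B$, capped at $k+1$. All other weights are zero. Lemma~\ref{lem:transition} with $\VV=\emptyset$ computes the weights.

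\medskip\noindent\textbf{The variables.}
We guess a \emph{plan}, which consists of the following.
\begin{itemize}
\item A bounded number $m$. The pairs $w=(j,i)$ with $1\le j\le r$ and $0\le i\le m$ are the \emph{windows}, and $j$ is the class of $w$.
\item For each window of class $j$, a track system for $G_j$ from Lemma~\ref{lem:tracks}, in which $p_j$ tracks are declared \emph{live}. Each track $Q$ has two track variables $x_Q$ and $x'_Q$, which are called live if $Q$ is. The variables $x_Q$ of a window form its \emph{left tuple}, and the variables $x'_Q$ form its \emph{right tuple}.
\item For each $j$ and $1\le i\le m$, a partial matching between the live right variables of $(j,i-1)$ and the live left variables of $(j,i)$. The unmatched ones are, respectively, the entries and the exits of class $j$ \emph{attached to $i$}. Each variable of a non-live track is a deletion attached to some $i$. An index $i$ is \emph{used} if some variable is attached to it, and it then has a budget $k_i$.
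\item For each route, a sequence of used indices. These indices stand for blobs that cut the route into \emph{gaps}. Each gap either has a budget or is \emph{live}. A live gap lies between two indices and specifies an exit attached to the earlier one and an entry of the same class attached to the later one.
\end{itemize}
The budgets of all indices and gaps must sum to at most $k$.

\medskip\noindent\textbf{The constraints.}
Consider a window of class $j$. A walk in $G_j$, possibly of length zero, is \emph{off-track} if it uses no arc of the tracks of the window. A vertex is \emph{before} (\emph{after}) a tuple if it precedes (follows) the arc of that tuple on some track. The \emph{stretch} of $Q$ is its subpath from $x_Q$ to $x'_Q$, both included. A blob is \emph{regular} for the window if its vertices are balanced with respect to its own arcs together with the links on the tracks. Fake arcs are not links.
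\begin{enumerate}
\item[(C1)] No off-track walk leads from before a tuple to after the same tuple. If a window has no tracks, then $G_j$ has no $s$-$t$ path.
\item[(C2)] If $Q$ is live, then $x_Q\le x'_Q$, both are links, the stretch has no fake arc, and its inner vertices lie in regular blobs. Otherwise $x_Q=x'_Q$ is an arc of $G_0$.
\item[(C3)] No off-track walk that contains a link leads from before the right tuple of a window to after its left tuple.
\item[(C4)] For two live variables of one tuple, $G_0$ has no path from the head of either to the tail of the other.
\item[(C5)] Matched variables are equal. The live left variables of $(j,0)$ are source arcs of $Z_j$, and the live right variables of $(j,m)$ are sink arcs of $Z_j$.
\item[(C6)] The variables attached to a used index $i$ have their bases in one blob $B_i$, which has a labeling of cost at most $k_i$. The blobs $B_i$ are distinct.
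\item[(C7)] No $B_i$ contains an inner vertex of a stretch.
\item[(C8)] The blobs $B_i$ on each route are exactly those in its sequence, in that order. A gap with a budget has total weight at most that budget. The exit and the entry of a live gap are links of the route.
\end{enumerate}

\begin{lemma}\label{lem:sound}
If the constraints of some plan can be satisfied, then $G$ has a solution of size at most $k$.
\end{lemma}

\begin{proof}
Let $S_0$ consist of the values of the deletions and the deleted arcs of the labelings in (C6). Then $|S_0|\le\sum_i k_i$, and every arc of $S_0$ has its tail in some $B_i$.

For a tuple, consider the set reachable by off-track walks from $s$ and from the vertices before the tuple. By (C1), it contains neither $t$ nor a vertex after the tuple, and the arcs of $G_j$ leaving it are exactly those of the tuple. For a window $w$, let $X_w\subseteq X'_w$ be these sets for its left and right tuples. A link is \emph{claimed} by class $j$ if it lies on a live stretch of that class. A blob is \emph{ordinary} for $w$ if it contains an inner vertex of a stretch of $w$.

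\begin{claim}\label{cl:positive}
Every link claimed by class $j$ lies on an $s$-$t$ walk in $G_j-S_0$. The links claimed by class $j$ that are incident with a blob $B$ are as follows. If $B$ is ordinary for a window $w$ of class $j$, they are the links at $B$ on the tracks of $w$. If $B=B_i$, they are the entries and exits of class $j$ attached to $i$. Otherwise there are none.
\end{claim}
\begin{proof}
Following the equalities of (C5) backwards, we see that a claimed link is a source arc, is an exit, or has its tail at an inner vertex of a stretch containing it. By (L2) and (C7), it is not in $S_0$. Symmetrically, it is a sink arc, is an entry, or has its head at such an inner vertex.

In $B_i$, the kept arcs on the level of class $j$ contain paths that match the entries of class $j$ to its exits, by (L1)--(L3). These paths join the live stretches into $p_j$ walks from $s$ to $t$ in $G_j-S_0$. Each of these walks passes through the tuples of class $j$ in order. This proves the first assertion.

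Suppose that $B$ is ordinary for $w$ and for a later window of the same class. Then the walks give a path in $G_0$, through $B$, from the head of a live right variable of $w$ to the tail of one. This contradicts (C4) or the fact that no link lies on a cycle of $G_0$. So $w$ is unique. By (C7), $B$ contains no arc of either tuple of $w$. Since $B$ is strongly connected, it lies in $X'_w\setminus X_w$. So every vertex of $B$ on a track of $w$ is an inner vertex of the stretch of that track. The second assertion follows.
\end{proof}

\begin{claim}\label{cl:negative}
Every $s$-$t$ walk in $G_j-S_0$ starts with a source arc of $Z_j$, ends with a sink arc of $Z_j$, and uses only links claimed by class $j$.
\end{claim}
\begin{proof}
The walk uses a live arc of each tuple of class $j$. By (C4) it uses exactly one, and only once. So it leaves each of the sets $X_w$ and $X'_w$ exactly once. Its first and last arcs are as stated by (C5).

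Between the two tuples of $w$, the walk stays in $X'_w\setminus X_w$. There its track arcs lie on live stretches, and its off-track portions contain no link by (C3). Now consider its arc in the right tuple of $(j,i-1)$. If that variable is matched, the same arc is its arc in the left tuple of $(j,i)$. Otherwise the two arcs are an entry and an exit of $B_i$, and between them the walk stays inside $B_i$.
\end{proof}

By Claim~\ref{cl:negative}, $G_0-S_0$ has no path from the head of an arc of $Z$ to the tail of an arc of an earlier class. With Claim~\ref{cl:positive}, this shows that no link is claimed by two classes and no blob is ordinary for two classes. It also shows that a cycle of $G-S_0$ that meets $Z$ meets only one class $Z_j$. This class has $p_j>0$ and claims all links of the cycle.

Call a blob \emph{remaining} if it is not ordinary and is not one of the $B_i$. No claimed link is incident with it. A blob in a live gap lies on an $s$-$t$ walk in some $G_j-S_0$, so it is not remaining. Hence every remaining unbalanced blob lies in a gap with a budget on its assigned route. Let $S'$ be $S_0$ together with a smallest solution for each remaining blob. Then $|S'|\le k$.

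Let $H$ consist of the classes $Z_j$ with $p_j>0$, the claimed links of $G_0$, all arcs of ordinary blobs, the kept arcs of the blobs $B_i$, and the active arcs of $B-S'$ for each remaining blob $B$. Each arc of $Z$ in $H$ is represented by its source arc and its sink arc, both of which are claimed. So $H$ is balanced, by Claim~\ref{cl:positive}, regularity and (L2). It also avoids $S'$.

Finally, consider a cycle of $G-S'$. If it meets $Z$, it avoids the remaining blobs, and each of its passages through a blob $B_i$ leads from an entry to an exit of the same class. Such a passage uses only kept arcs, by (L1) and (L3). The same holds for a cycle inside $B_i$. So $H$ contains every cycle of $G-S'$, and Observation~\ref{obs:cert} applies.
\end{proof}

Order all tuples by decreasing class, and within a class by increasing $i$, with the left tuple of a window before its right tuple.

\begin{lemma}\label{lem:complete}
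If $G$ has a solution of size at most $k$, then some plan has a satisfying assignment with the following property. Each tuple has a thin set, its \emph{side}, that contains the vertices before the tuple and none after it, and the sides increase along the order of the tuples.
\end{lemma}

\begin{proof}
Let $S$ be the solution, and let the classes be guessed correctly. Number the blobs $1,\dots,M$ in topological order, and give $s$ and $t$ the numbers $0$ and $M+1$. For $0\le\tau\le M$, let $\Pi_{j,\tau}$ be the set of live links of class $j$ that lead from a number at most $\tau$ to a number larger than $\tau$. By~\eqref{eq:flow}, $|\Pi_{j,\tau}|=p_j$.

Let $R_{j,\tau}$ be the set reachable from $s$ in $G_j-S-\Pi_{j,\tau}$. It does not contain $t$. Let $C_{j,\tau}$ consist of the arcs leaving $R_{j,\tau}$ whose heads reach $t$ in $G_j-R_{j,\tau}$. This is a minimal $s$-$t$ cut of $G_j$, and
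\[
\Pi_{j,\tau}\subseteq C_{j,\tau}\subseteq S\cup\Pi_{j,\tau}.
\]
In particular, its side $Y_{j,\tau}$ is thin.

\begin{claim}
If $j>j'$, or if $j=j'$ and $\tau\le\tau'$, then $R_{j,\tau}\subseteq R_{j',\tau'}$ and $Y_{j,\tau}\subseteq Y_{j',\tau'}$.
\end{claim}
\begin{proof}
A path from $s$ in $G_j-S-\Pi_{j,\tau}$ is also a path in $G_{j'}-S$. Suppose that it uses an arc of $\Pi_{j',\tau'}$. Its portion up to that arc then extends to an $s$-$t$ walk in $G_{j'}-S$. If $j>j'$, this is impossible, as the walk starts with a source arc of a later class. If $j=j'$, that portion must contain an arc of $\Pi_{j,\tau}$, which is again impossible. This proves the first inclusion.

Now suppose that a path from $s$ in $G_j-C_{j,\tau}$ uses an arc of $C_{j',\tau'}$. Continue from the head of that arc to $t$ in $G_{j'}-R_{j',\tau'}$. The continuation lies in $G_j$ and avoids $R_{j,\tau}$. So the resulting $s$-$t$ walk avoids the cut $C_{j,\tau}$, a contradiction. This proves the second inclusion.
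\end{proof}

Since $R_{j,\tau}$ grows with $\tau$, the values of $\tau$ for which a given arc lies in $C_{j,\tau}$ form an interval. We call a blob \emph{special} if one of the following holds.
\begin{enumerate}
\item It contains the tail of an arc of $S$.
\item Its number $\tau$ satisfies $C_{j,\tau-1}\cap S\ne C_{j,\tau}\cap S$ for some $j$.
\item It is the first or the last blob of a \emph{run}. To define the runs, remove the blobs of the first kind from a route. In each resulting segment, the blobs contained in a given $K_j$ are consecutive, and they form a run.
\end{enumerate}
There are boundedly many special blobs. Let their numbers be $\tau_1<\dots<\tau_m$, and put $\tau_0=0$ and $\tau_{m+1}=M+1$.

For the window $(j,i)$, let $\tau=\tau_i$ and $\tau'=\tau_{i+1}-1$. The cuts $C_{j,\tau}$ and $C_{j,\tau'}$ contain the same arcs of $S$, so they are linked by~\eqref{eq:flow}. Choose a track system that fits them, and let the two cuts be the left and right tuples. The live tracks are those on which the cut arcs are not in $S$. Match the live variables of consecutive windows that have equal values. Attach each deletion to the index of the special blob containing its tail. For a used index $i$, the blob $B_i$ is then the blob numbered $\tau_i$. Constraints (C1) and (C5) are immediate, and (C4) follows from the topological numbering.

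A live stretch of $(j,i)$ is a path of $G_j$. Its inner vertices therefore have numbers in $(\tau,\tau']$, and the blobs with these numbers are not special. This gives (C7), and it shows that the stretch avoids $S$, so that its links are live. For each $\sigma\in[\tau,\tau']$, the $p_j$ live stretches use $p_j$ distinct arcs of $\Pi_{j,\sigma}$, and hence all of them. So they contain every live link of class $j$ incident with a blob numbered in $(\tau,\tau']$.

A blob containing an inner vertex lies in $K_j$ and in $Y_{j,\tau'}\setminus Y_{j,\tau}$. So the track links at it are exactly the live links at it, and it is regular because $K_j$ is balanced. This gives (C2). A walk violating (C3) avoids both cuts, so it lies in $Y_{j,\tau'}\setminus Y_{j,\tau}$ and joins inner vertices of live stretches. It then avoids $S$, so its links are live and lie on the tracks. This is a contradiction.

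For (C6), mark the arcs of $S$ as deleted, the active arcs of $G-S$ as kept, and the other arcs as idle. Take the levels from a topological order of the strong components of $G-S$. Let $k_i$ be the number of arcs of $S$ with their tail in $B_i$.

For (C8), suppose first that a gap contains a blob incident with a live link. A special blob incident with a live link has an entry or an exit, so it is some $B_i$. The blob in the gap is therefore not special, and it lies in the interior of a run. The gap lies in that run, and we declare it live. In any other gap, $S$ contains a solution for each blob, and we take the total weight as the budget. Each arc of $S$ is charged at most once, so the budgets sum to at most $k$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:Z} and guess the classes and the plan. It remains to bring the constraints into the form required by Lemma~\ref{lem:csp}. We may strengthen them, as long as the assignment of Lemma~\ref{lem:complete} survives for some guess.

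Constraints (C1)--(C3) are unary constraints and staircases. By Lemmas~\ref{lem:examples} and~\ref{lem:blob}, constraints (C4)--(C6) and (C8) are expressed by unary constraints and boundedly many local relations, in which each support consists of one or both ends of the value. In each relation we let the variable from the earlier tuple index the rows. For (C4), both variables are in the same tuple, and we use the order of Lemma~\ref{lem:examples}(b). We keep only the separated pairs, so the relation becomes tame by Lemma~\ref{lem:local}. In the intended assignment the pair is separated, as witnessed by the side of the earlier tuple.

For (C7), fix a variable $y$ attached to $i$, with its base as support, and a live track $Q=v_0v_1\dots$. Write $a$ for the arc $(v_{a-1},v_a)$. Guess whether $x_Q=x'_Q$. If so, we impose this equality and are done. Otherwise let $a<a'$ be the intended values, so that the inner vertices are $v_a,\dots,v_{a'-1}$. Guess $\nu=\OO(\log n)$ such that $[a,a'-1]$ contains exactly one multiple $\mu$ of $2^\nu$.

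For a value $b$, let $b^\uparrow$ be the least multiple of $2^\nu$ that is at least $b$, and let $b^\downarrow$ be the greatest one that is less than $b$. Give $b$ the support $\{v_u: b\le u\le b^\uparrow\}$ as a value of $x_Q$, and the support $\{v_u: b^\downarrow\le u<b\}$ as a value of $x'_Q$. Impose the staircase $(x_Q)^\uparrow\ge(x'_Q)^\downarrow$, which makes the two supports cover the inner vertices. Then require the blob of $y$ to avoid both supports. These two relations are local by Lemma~\ref{lem:examples}(c), and the intended assignment satisfies them.

The intended pairs are again separated. If the tuple of $y$ is no later than that of $x_Q$, let $y$ index the rows. The values of $x_Q$ and $x'_Q$ larger than the intended ones are supported on vertices $v_u$ with $u\ge a$, because $\mu\ge a$. So the side of the left tuple is a witness. Otherwise let $y$ index the columns. The smaller values of $x_Q$ and $x'_Q$ are supported on vertices $v_u$ with $u<a'$, because $\mu<a'$. So the side of the right tuple is a witness.

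We solve each resulting CSP by Lemma~\ref{lem:csp} and accept if one of them is satisfiable. This is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}. All oracle queries come from Lemma~\ref{lem:transition}.
\end{proof}

\section{Our Results on the Complexity of \ESCAD}

\subsection{The Optimal Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
For the first item, answer the queries of Theorem~\ref{thm:main} with the given algorithm. The second item follows from the polynomial-time reduction of~\cite{BJRS}, which maps a pattern with $h$ edges to an instance with $k=4h$. Finally, a graph with $h$ edges has treewidth at most $(13/75+o(1))h$~\cite{SS07}, and dynamic programming solves \PSI in time $f(h)\cdot N^{\mathrm{tw}+\OO(1)}$ when the pattern has treewidth $\mathrm{tw}$.
\end{proof}

\subsection{W[1]-completeness of ESCAD Parameterized by Solution Size}

\begin{proposition}[\cite{CFG05}]\label{prop:machine}
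A problem is in \Wone{} if it is decided by a nondeterministic random access machine that runs in \fpt time and makes all its nondeterministic choices within a bounded number of final steps.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Hardness is proved in~\cite{BJRS}. For membership, the machine deterministically computes $Z$, the clusters and all plans. It tabulates the unary and binary relations expressing (C1)--(C8), except for the existence of labelings and the bounds on the weights. Then it nondeterministically picks a plan and an assignment, and checks these tables. It also looks up the unbalanced blobs assigned to the gaps with budgets, and rejects if there are more than $k$ of them. It remains to verify, in boundedly many steps, that a given blob has a labeling of a given cost for given values of the variables.

In such a labeling, call a cluster \emph{busy} if it contains a base or both ends of a deleted arc. Call a busy cluster \emph{plain} if it has exactly one busy child, and this child is not a singleton and has the same cost. The busy clusters form a tree with boundedly many leaves, so all but boundedly many of them are plain.

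Consider the transitions that list exactly the busy children. At a plain or non-busy cluster there is no free patch, since every free patch is incident with a deleted arc inside the cluster and outside the listed children. So the test of Lemma~\ref{lem:transition}, restricted to guesses without free patches, accepts these transitions. The restricted test needs no oracle and still accepts only valid transitions. In the deterministic phase, we run it on all transitions with at most one listed child. We also tabulate the compositions of the accepted transitions along all vertical paths of the tree.

In the final phase, the machine picks the other busy clusters and their transitions, and checks the paths between them in the table. For each of these transitions it picks the set $J$ from the proof of Lemma~\ref{lem:transition}, together with a decoration. This is an object of bounded size. The conditions that make the transition valid involve only $J$, its neighbors and the fixed children. They can be checked by boundedly many lookups of accepted states, boundary arcs and imbalances. Proposition~\ref{prop:machine} now gives membership in \Wone.
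\end{proof}

\subsection{An FPT Algorithm Parameterized by Feedback Arc Set Number}

\begin{proof}[Proof of Theorem~\ref{thm:fas}]
Subdividing arcs does not change the feedback arc set number. Compute a minimum feedback arc set $Z$ by Proposition~\ref{prop:skew}. If $k\ge|Z|$, then $Z$ is a solution, and the case $k=0$ is trivial. Otherwise run the algorithm of Theorem~\ref{thm:main} with this set $Z$ and with $c=1$, in place of Lemma~\ref{lem:Z}. All later bounds depend only on $c$ and on $\kappa<2|Z|$. Every blob is a single vertex, so the oracle is never queried.
\end{proof}

\section{Conclusions}

We have shown that \ESCAD is \Wone-complete, and that it is equivalent to \PSI under reductions that change the parameter only linearly. Every future improvement in the exponent of either problem, and every lower bound on it, therefore transfers to the other. Three questions remain.
\begin{enumerate}
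\item What is the common exponent as a function of $k$?
\item Our parameter dependence comes from first-order model checking and is not explicit. Can Theorem~\ref{thm:fas} be proved with a dependence of $2^{\mathrm{poly}(|Z|)}$?
\item Is the vertex-deletion version also in \Wone? Deleting one vertex can destroy many arc-disjoint cycles, so the counting arguments in Lemma~\ref{lem:Z} and in~\eqref{eq:sparse} do not apply to it.
\end{enumerate}

\end{document}
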